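\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\title[Attractors for 3D micropolar convection]{Attractors for 3D micropolar convection at large Prandtl numbers. A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{76F35, 37L30, 35Q30, 35Q79}
\keywords{Rayleigh--B\'enard problem, micropolar fluid, eventual regularity, global attractor}

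\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kalita and \L ukaszewicz on three-dimensional micropolar convection at large Prandtl numbers: weak solutions have an invariant global attractor $\A^K$, they are unique and strong on it, and $\A^K$ converges upper semicontinuously to the Newtonian attractor as the micropolar parameter $K$ tends to zero. The proof rests on two inequalities. The first is a linear differential inequality for the energy plus the truncated enstrophy of the velocity, and it gives an absorbing set. The second is an $L^2$ estimate for the difference of two solutions, and it gives uniqueness, compactness, and the convergence of attractors. The argument works under weaker assumptions than the original one, and it yields the convergence in $H^1$ in place of $L^2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns heat convection in a three-dimensional layer of micropolar fluid. In this model, due to Eringen \cite{Er} (see also \cite{Lu}), the particles carry their own angular velocity $\gamma$, called the microrotation. Let $u$ be the velocity, $p$ the pressure, and $T=\theta+1-x_3$ the temperature. The dimensionless Boussinesq equations are
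\begin{equation}\label{eq:system}
\begin{aligned}
&\epsilon(u_t+(u\cdot\nabla)u)-(1+K)\Delta u+\nabla p=2K\rot\gamma+\Ra\,\theta e_3,\qquad \dv u=0,\\
&\epsilon M(\gamma_t+(u\cdot\nabla)\gamma)-L\Delta\gamma-G\nabla\dv\gamma+4K\gamma=2K\rot u,\\
&\theta_t+u\cdot\nabla\theta-\Delta\theta=u_3.
\end{aligned}
\end{equation}
They are posed in the periodic layer $\Omega=(\mathbb R/l_1\mathbb Z)\times(\mathbb R/l_2\mathbb Z)\times(0,1)$ of volume $A=l_1l_2$, and $u,\gamma,\theta$ vanish for $x_3\in\{0,1\}$. The Prandtl number $\Pra=1/\epsilon$, the Rayleigh number $\Ra$, and the constants $L,M$ are positive, while $G,K\geq0$. If $K=0$, then $(u,\theta)$ solves the Newtonian Rayleigh--B\'enard problem.

Wang \cite{Wa05,Wa07} showed that suitable weak solutions of the Newtonian problem eventually become regular when $\Pra/\Ra$ is large. Kalita and \L ukaszewicz \cite{KL} extended this to \eqref{eq:system}, constructed the global attractors, and proved their upper semicontinuity in $L^2$ as $K\to0$. They assumed that
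\begin{equation}\label{eq:old}
K\leq\frac{3\pi^2}{16}L\quad\text{and}\quad \Pra\geq2c_1\Ra\,D^{3/2}\sqrt A,\qquad\text{where}\quad D=\max\Big\{2,\frac ML\Big\}
\end{equation}
and $c_1$ is the constant in the Agmon inequality \eqref{eq:agmon}. We work with the same class of weak solutions and the same $c_1$, under the weaker assumption
\begin{equation}\label{H}\tag{H}
K\leq K_*:=\frac{\pi^2}{2}L\quad\text{and}\quad \Pra\geq2c_1\Ra\sqrt{AD}.
\end{equation}
Let $X$ and $Z$ be the $L^2$ and $H^1$ phase spaces for $z=(u,\gamma,\theta)$, and let $S^K(t)z_0$ be the set of values at time $t$ of the weak solutions starting from $z_0\in X$. The precise definitions are given in Sections \ref{sec:flows} and \ref{sec:setting}. The following result contains \cite[Theorem 5.6, Lemma 5.10, and Theorems 6.4--6.6]{KL}.

\begin{theorem}\label{thm:main}
Assume \eqref{H}.
\begin{itemize}
\item[(i)] The family $\{S^K(t)\}_{t\geq0}$ is a multivalued eventual semiflow and has an $(X,Z)$-global attractor $\A^K$. This set is bounded in $H^2$, uniformly in $K\in[0,K_*]$.
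\item[(ii)] $S^K(t)\A^K=\A^K$ for all $t\geq0$. The weak solution starting from a point of $\A^K$ is unique and strong, and on $\A^K$ the maps $S^K(t)$ are continuous and form a semigroup.
\item[(iii)] $\dist_Z(\A^{K'},\A^K)\to0$ as $K'\to K$ in $[0,K_*]$. In particular, as $K\to0$ the sets $\A^K$ converge to $\A^0$ upper semicontinuously in the Hausdorff and Kuratowski senses, both in $X$ and in $Z$.
\item[(iv)] $\gamma=0$ on $\A^0$, and the projection of $\A^0$ on the variables $(u,\theta)$ is the global attractor of the Newtonian problem. This projection is invariant.
\end{itemize}
\end{theorem}

The proof differs from that of \cite{KL} in two ways. First, the absorbing set in \cite{KL} comes from a cubic differential inequality for $\|\nabla u\|^2+M\|\nabla\gamma\|^2$. One finds an invariant ball, shows by time averaging that it is reached, and then treats $\nabla\theta$ separately. We observe that, for $\rho=AD\,\Ra^2$, the function
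\[
\Psi=\min\{\|\nabla u\|^2,2\rho\}+\pi^2\big(\|u\|^2+M\|\gamma\|^2\big)
\]
satisfies the \emph{linear} inequality $\epsilon\Psi'+\pi^2D^{-1}\Psi\leq2\Ra^2\|\theta\|^2$ along every Galerkin solution, however large. Invariance and absorption follow together, and $\nabla\gamma$ need not be small.

Second, \cite{KL} goes on to prove energy inequalities for weak solutions, a weak--strong uniqueness theorem, continuous dependence in $H^1$, asymptotic compactness by the energy equation method, and compactness of complete trajectories as $K\to0$. We replace all of these by one $L^2$ comparison, Lemma \ref{lem:compare}. Applied to two Galerkin solutions of the same order, it reduces uniqueness to the case of regular solutions. Applied to a solution and its time translate, it leads to an $H^2$ bound. Applied to two values of $K$, it gives the convergence of attractors. We pass to the limit in a nonlinear term only to construct solutions, and we use no result of \cite{KL}.

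The solution concept, the notion of an eventual semiflow, and the plan of combining the maximum principle with an enstrophy estimate come from \cite{KL} and, for the last of these, from \cite{Wa05,Wa07}. The $L^2$ form of the maximum principle goes back to Foias, Manley, and Temam \cite{FMT}. Differentiating a bounded function of the enstrophy is an idea of Foias, Guillop\'e, and Temam \cite{FGT}, of which $\Psi$ is a variant; a different monotone combination of energy and vorticity appears in \cite{Qi}. That the velocity governs the regularity of the microrotation is known in other settings, see \cite{CL}. Estimating the time derivative and then using elliptic regularity is classical \cite{He}, as are the uniform Gronwall argument \cite{Te97} and the way we deduce upper semicontinuity \cite{HLR}. For the two-dimensional problem, where weak solutions are unique, we refer to \cite{Ta,KLL}.

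The paper is arranged as follows. Section \ref{sec:flows} contains the dynamical notions, and Section \ref{sec:setting} the definitions of solutions and the comparison lemma. The absorbing set is constructed in Section \ref{sec:estimates}. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Section \ref{sec:attractor}, and parts (iii) and (iv) in Section \ref{sec:upper}.

\section{Eventual semiflows and their attractors}\label{sec:flows}

In this section $Z\subset X$ are Banach spaces with continuous embedding. The Hausdorff semidistance is $\dist_Z(B,B')=\sup_{b\in B}\inf_{b'\in B'}\|b-b'\|_Z$, and likewise for $X$. The following notions are taken from \cite{KL}, which builds on \cite{BV,MV}.

\begin{definition}
A family $\{S(t)\}_{t\geq0}$ of maps from $X$ to its nonempty subsets is a \emph{multivalued eventual semiflow} if $S(0)z=\{z\}$ and, for every bounded $B\subset X$, there is $t_B$ such that $S(s+t)B\subset S(s)S(t)B$ for $t\geq t_B$ and $s\geq0$.

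A set $Y\subset Z$ is \emph{absorbing} if, for every bounded $B\subset X$, it contains $S(t)B$ for all large $t$. It is \emph{attracting} if $\dist_Z(S(t)B,Y)\to0$ as $t\to\infty$ for every such $B$. The \emph{$(X,Z)$-global attractor} is an attracting set which is compact in $Z$ and is contained in every attracting set closed in $Z$.
\end{definition}

The results of \cite{KL} are stated with a closed absorbing set $Y\subset Z$, carrying the metric of $Z$, in place of $Z$. This makes no difference, because the $(X,Z)$-global attractor lies in every such $Y$.

\begin{lemma}\label{lem:abstract}
Suppose that a multivalued eventual semiflow has an absorbing set $Y$, compact in $Z$, on which it is a single-valued semigroup of continuous maps $Y\to Y$. Then $\A=\bigcap_{t\geq0}S(t)Y$ is its $(X,Z)$-global attractor, and $S(t)\A=\A$ for $t\geq0$.
\end{lemma}

\begin{proof}
The sets $S(t)Y$ are nonempty, compact, and decreasing. Hence $\A$ is nonempty and compact, and $\dist_Z(S(t)Y,\A)\to0$. If $B$ is bounded and $t_0$ is large, then $S(t+t_0)B\subset S(t)Y$, so $\A$ is attracting. A continuous map commutes with decreasing intersections of compact sets, whence $S(s)\A=\bigcap_tS(s+t)Y=\A$. Finally, if $Y'$ is closed and attracting, then $\dist_Z(\A,Y')=\dist_Z(S(t)\A,Y')\to0$, so $\A\subset Y'$.
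\end{proof}

\section{Problem formulation and preliminaries}\label{sec:setting}

\noindent\textbf{Notation.} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. Let $V$ be the space of divergence-free fields in $H^1_0(\Omega)^3$, let $H$ be its closure in $L^2(\Omega)^3$, and let $P$ be the orthogonal projection onto $H$. Put
\[
X=H\times L^2(\Omega)^3\times L^2(\Omega),\qquad Z=V\times H^1_0(\Omega)^3\times H^1_0(\Omega).
\]
Throughout, $K\in[0,K_*]$. Positive constants $c,C$ may depend on $\Omega,\Pra,\Ra,L,M,G$, but not on $K$, on time, on the solution, or on the order of a Galerkin approximation.

For $z=(u,\gamma,\theta)$ and $\varphi=(v,\xi,\eta)$ define
\begin{align*}
\langle z,\varphi\rangle&=\epsilon(u,v)+\epsilon M(\gamma,\xi)+(\theta,\eta),\qquad\quad
\ell(z,\varphi)=\Ra(\theta,v_3)+(u_3,\eta),\\
a_K(z,\varphi)&=(\nabla u,\nabla v)+L(\nabla\gamma,\nabla\xi)+G(\dv\gamma,\dv\xi)+(\nabla\theta,\nabla\eta)+K(\rot u-2\gamma,\rot v-2\xi).
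\end{align*}
We use the norms $\|z\|_X=\langle z,z\rangle^{1/2}$ and $\|z\|_Z=\|\nabla z\|$, and we denote the duality pairings which extend $\langle\cdot,\cdot\rangle$ by the same symbol. The form $a_K$ is symmetric, and $c\|z\|_Z^2\leq a_K(z,z)\leq C\|z\|_Z^2$. On $H_0^1(\Omega)^3$ the operator $\rot$ is symmetric and $\|\rot\xi\|^2+\|\dv\xi\|^2=\|\nabla\xi\|^2$. So the last term of $a_K$ equals
\begin{equation}\label{eq:coupling}
K(\nabla u,\nabla v)-2K(\rot\gamma,v)-2K(\rot u,\xi)+4K(\gamma,\xi),
\end{equation}
and the variational form of \eqref{eq:system} is
\begin{equation}\label{eq:var}
\langle z_t,\varphi\rangle+a_K(z,\varphi)+\langle(u\cdot\nabla)z,\varphi\rangle=\ell(z,\varphi)\qquad\text{for a.e. }t>0.
\end{equation}
Note that $\langle(u\cdot\nabla)\varphi,\varphi\rangle=0$ for $u\in V$ and $\varphi\in Z$.

\medskip
\noindent\textbf{Standard tools.} Besides the Aubin--Lions and Lions--Magenes lemmas and the $L^2$ theory of the heat equation, we need the following facts; see \cite{CF,Te77,Te97}. For $f\in H^1_0(\Omega)$ we have the Poincar\'e and Ladyzhenskaya inequalities
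\[
\pi\|f\|\leq\|\nabla f\|,\qquad \|f\|_{L^4}^2\leq C\|f\|^{1/2}\|\nabla f\|^{3/2}.
\]
For $u\in V\cap H^2$ the first of these gives $\pi\|\nabla u\|\leq\|P\Delta u\|$, so the Agmon inequality takes the form
\begin{equation}\label{eq:agmon}
\|u\|_{L^\infty}\leq c_1\|\nabla u\|^{1/2}\|P\Delta u\|^{1/2}\leq c_1\pi^{-1/2}\|P\Delta u\|.
\end{equation}
Finally, the variational solution of the homogeneous Dirichlet problem in $\Omega$ for the Stokes operator, the Lam\'e operator $-L\Delta-G\nabla\dv$, or the Laplacian, with right-hand side $f\in L^2$, has $H^2$ norm at most $C\|f\|$ \cite{ADN,Te77}. By \eqref{eq:coupling}, this gives for $z\in Z$ and $m\geq0$ the implication
\begin{equation}\label{eq:elliptic}
|a_K(z,\varphi)|\leq m\|\varphi\|_X\ \text{ for all }\varphi\in Z\quad\Longrightarrow\quad\|z\|_{H^2}\leq C(m+\|z\|_Z).
\end{equation}

\medskip
\noindent\textbf{Galerkin, weak, and strong solutions.} Let $X_n$ consist of those $z\in X$ for which $u$ lies in the span of the first $n$ Stokes eigenfunctions and $\gamma$ lies in the span of the first $n$ eigenfunctions of the vector Dirichlet Laplacian. There is no restriction on $\theta$. Let $Q_n$ be the orthogonal projection onto $X_n$, and put $X_\infty=X$ and $Z_n=Z\cap X_n$. Time-dependent functions are defined on $[0,\infty)$, and $L^p_{loc}$ means $L^p$ on its bounded subintervals.

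\begin{definition}\label{def:galerkin}
Let $n\in\mathbb N\cup\{\infty\}$. An \emph{$n$-solution} is a function $z\in L^2_{loc}(Z_n)$ with $z_t\in L^2_{loc}(Z_n')$ which satisfies \eqref{eq:var} for all $\varphi\in Z_n$. For finite $n$ we call it a \emph{Galerkin solution}. A \emph{strong solution} is an $\infty$-solution with $z\in C(Z)\cap L^2_{loc}(H^2)$ and $z_t\in L^2_{loc}(X)$.
\end{definition}

\begin{definition}[{\cite[Definition 3.3]{KL}}]\label{def:weak}
A \emph{weak solution} is a function $z\in L^2_{loc}(Z)\cap C_w(X)$ with $z_t\in L^{4/3}_{loc}(Z')$ which satisfies \eqref{eq:var} for all $\varphi\in Z$ and has the following property. Along some sequence of integers $n\to\infty$ there are $n$-solutions $z^n$ such that $z^n(0)\to z(0)$ in $X$, and $z^n\to z$ weakly in $L^2_{loc}(Z)$ and weakly-$*$ in $L^\infty_{loc}(X)$.
\end{definition}

Forward time translates of $n$-solutions are $n$-solutions. By the Lions--Magenes lemma, an $n$-solution is continuous in $X$ and satisfies
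\begin{equation}\label{eq:crude}
\frac12\frac{d}{dt}\|z\|_X^2+a_K(z,z)=\ell(z,z)\leq C\|z\|_X^2.
\end{equation}
For a Galerkin solution, $u$ and $\gamma$ are $C^1$ in time and smooth in space. Hence $\theta$ solves the heat equation with right-hand side $u_3-u\cdot\nabla\theta\in L^2_{loc}(L^2)$. It follows that $\theta_t$ and $\Delta\theta$ are square integrable and $\frac{d}{dt}\|\nabla\theta\|^2=-2(\Delta\theta,\theta_t)$ on compact subintervals of $(0,\infty)$, and up to $t=0$ if $z(0)\in Z$. This justifies the test functions used in Section \ref{sec:estimates}.

\begin{lemma}\label{lem:exist}
For finite $n$, every $z_0\in X_n$ is the initial value of an $n$-solution. Every $z_0\in X$ is the initial value of a weak solution.
\end{lemma}

\begin{proof}
This is the usual Galerkin construction. Restrict $\theta$ and $\eta$ to the span of the first $j$ Dirichlet eigenfunctions. Then \eqref{eq:var} on $Z_n$ becomes an ordinary differential equation, whose solutions are global by \eqref{eq:crude}. We let $j\to\infty$ to get the first claim, and then $n\to\infty$ to get the second, always taking the projections of $z_0$ as initial data.

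In both passages \eqref{eq:crude} bounds the approximations in $L^\infty_{loc}(X)\cap L^2_{loc}(Z)$. The projections are contractions in $Z$, and
\[
|\langle(u\cdot\nabla)z,\varphi\rangle|=|\langle(u\cdot\nabla)\varphi,z\rangle|\leq C\|z\|_X^{1/2}\|z\|_Z^{3/2}\|\varphi\|_Z,
\]
so the time derivatives are bounded in $L^{4/3}_{loc}(Z')$. A subsequence converges weakly or weakly-$*$ in these spaces. By the Aubin--Lions lemma it also converges strongly in $L^2_{loc}(X)$ and locally uniformly in $Z'$. This suffices to pass to the limit in the initial condition and in \eqref{eq:var}, first for finite combinations of eigenfunctions $\varphi$ and then by density. The limit is weakly continuous in $X$. When $n$ is fixed, $\|u\|_{L^\infty}$ is locally bounded, so \eqref{eq:var} gives $z_t\in L^2_{loc}(Z_n')$.
\end{proof}

\noindent\textbf{Comparison of two solutions.} In the next lemma only one of the two solutions has to be bounded in $Z$.

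\begin{lemma}\label{lem:compare}
Let $n\in\mathbb N\cup\{\infty\}$, and let $z$ and $\tilde z$ be $n$-solutions with parameters $K$ and $\tilde K$. If $\|\tilde z(t)\|_Z\leq r$ for all $t$, then, with a constant $C$ that depends also on $r$,
\[
\|z(t)-\tilde z(t)\|_X\leq e^{Ct}\big(\|z(0)-\tilde z(0)\|_X+|K-\tilde K|\big)\qquad\text{for }t\geq0.
\]
\end{lemma}

\begin{proof}
Subtract the equations and test with $w=z-\tilde z$. By the Ladyzhenskaya inequality,
\begin{align*}
\frac12\frac{d}{dt}\|w\|_X^2+a_K(w,w)&=\ell(w,w)-\langle((u-\tilde u)\cdot\nabla)\tilde z,w\rangle-(a_K-a_{\tilde K})(\tilde z,w)\\
&\leq C\big(\|w\|_X^2+r\|w\|_X^{1/2}\|w\|_Z^{3/2}+r|K-\tilde K|\,\|w\|_Z\big).
\end{align*}
The Young inequality gives $\frac{d}{dt}\|w\|_X^2\leq C(\|w\|_X^2+|K-\tilde K|^2)$, and the Gronwall lemma applies to $\|w\|_X^2+|K-\tilde K|^2$.
\end{proof}

\section{A priori estimates}\label{sec:estimates}

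From now on we assume \eqref{H}. In this section $z=(u,\gamma,\theta)$ is a Galerkin solution.

\subsection{Maximum principle.}
For $T=\theta+1-x_3$ put $\eta=(T-1)^+-T^-$ and $d(\theta)=\|\eta\|$. Thus $d(\theta)$ is the $L^2$ distance from $\theta$ to the convex set of functions lying between $x_3-1$ and $x_3$. That set contains zero, and its elements are bounded by one. Therefore $d$ is convex and
\[
d(\theta)\leq\|\theta\|\leq d(\theta)+\sqrt A.
\]

\begin{lemma}\label{lem:max}
$d(\theta(t))\leq e^{-\pi^2t}d(\theta(0))$ for $t\geq0$.
\end{lemma}

\begin{proof}
Test $T_t+u\cdot\nabla T-\Delta T=0$ with $\eta\in H^1_0(\Omega)$. Since $\nabla\eta=\mathbf 1_{\{\eta\neq0\}}\nabla T$, the transport term vanishes and $\frac12\frac{d}{dt}\|\eta\|^2=-\|\nabla\eta\|^2\leq-\pi^2\|\eta\|^2$.
\end{proof}

\subsection{Energy and truncated enstrophy.}
Write
\[
y=\|\nabla u\|^2,\qquad \E=\|u\|^2+M\|\gamma\|^2,\qquad \rho=AD\,\Ra^2,\qquad\Psi=\min\{y,2\rho\}+\pi^2\E.
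\]
In this notation \eqref{H} says that $2K\leq\pi^2L$ and $\epsilon c_1\sqrt\rho\leq\frac12$. Define
\[
\Sigma=\big\{z\in X:\ u\in V,\ \ d(\theta)\leq\sqrt A,\ \ y+\pi^2\E\leq\rho\big\}.
\]
The last condition is equivalent to $\Psi\leq\rho$. The next lemma is the only place where the size of $\Pra$ matters.

\begin{lemma}\label{lem:trap}
For every $R>0$ there is $t_1(R)$, independent of $n$ and $K$, such that $\|z(0)\|_X<R$ implies $z(t)\in\Sigma$ for $t\geq t_1(R)$. If $z(0)\in\Sigma$, then for all $t\geq0$ we have $z(t)\in\Sigma$ and
\begin{equation}\label{eq:integral}
\int_t^{t+1}\big(\|P\Delta u\|^2+\|z\|_Z^2\big)\,ds\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Put $F=\Ra\|\theta\|$.

\noindent\textbf{Step 1.} \emph{Energy.} Take $\varphi=(u,\gamma,0)$ in \eqref{eq:var} and drop the nonnegative terms with $G$ and $K$. Since $2\Ra(\theta,u_3)\leq2F\sqrt y/\pi\leq y+F^2/\pi^2$, we get
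\begin{equation}\label{eq:energy}
\epsilon\pi^2\E'+\pi^2y+2\pi^2L\|\nabla\gamma\|^2\leq F^2.
\end{equation}

\noindent\textbf{Step 2.} \emph{Enstrophy.} Take $\varphi=(-P\Delta u,0,0)$ and write $b=\|P\Delta u\|$. By \eqref{eq:coupling} and \eqref{eq:agmon},
\[
\frac\epsilon2y'+(1+K)b^2\leq2K\|\nabla\gamma\|b+Fb+\epsilon c_1\sqrt{y/\pi}\;b^2.
\]
We have $2K\|\nabla\gamma\|b\leq Kb^2+K\|\nabla\gamma\|^2$ and $Fb\leq\frac12b^2+\frac12F^2$. If $y<2\rho$, then also $\epsilon c_1\sqrt{y/\pi}\leq(2\pi)^{-1/2}<\frac25$. Using $2K\leq\pi^2L$, we obtain
\begin{equation}\label{eq:enstrophy}
\mathbf 1_{\{y<2\rho\}}\Big(\epsilon y'+\frac15b^2\Big)\leq\pi^2L\|\nabla\gamma\|^2+F^2.
\end{equation}
This holds at all times, because the right-hand side is nonnegative.

\noindent\textbf{Step 3.} \emph{The sum.} The function $\min\{y,2\rho\}$ is locally Lipschitz in time, with derivative $\mathbf 1_{\{y<2\rho\}}y'$ almost everywhere. By the Poincar\'e inequality,
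\[
\Psi\leq2y+M\|\nabla\gamma\|^2\leq D\big(y+L\|\nabla\gamma\|^2\big).
\]
Adding \eqref{eq:energy} and \eqref{eq:enstrophy} therefore gives
\begin{equation}\label{eq:key}
\epsilon\Psi'+\frac{\pi^2}{D}\Psi+\frac15\mathbf 1_{\{y<2\rho\}}\|P\Delta u\|^2\leq2\Ra^2\|\theta\|^2.
\end{equation}
Whenever $d(\theta)\leq\sqrt A$ we have $\|\theta\|^2\leq4A$, and so
\begin{equation}\label{eq:linear}
\epsilon D\Psi'+\pi^2\Psi\leq8\rho.
\end{equation}

Let $\|z(0)\|_X<R$. By Lemma \ref{lem:max}, $d(\theta)\leq\sqrt A$ from some time $t_0(R)$ on, and by \eqref{eq:crude}, $\Psi(t_0)\leq2\rho+CR^2e^{Ct_0}$. Since $8<\pi^2$, inequality \eqref{eq:linear} yields $\Psi\leq\rho$ from some time $t_1(R)$ on.

Let $z(0)\in\Sigma$. Then $d(\theta)\leq\sqrt A$ for all $t\geq0$, and \eqref{eq:linear} keeps $\Psi\leq\rho$. In particular $y\leq\rho$ and $\|z\|_X\leq C$. Integrating \eqref{eq:key} and \eqref{eq:crude} over $(t,t+1)$ gives \eqref{eq:integral}.
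\end{proof}

\subsection{Gradient estimates.}
With $u$ under control, all three unknowns can be estimated at once, as in a linear equation.

\begin{lemma}\label{lem:gradient}
There are a convex set $B_0\subset Z$, compact in $X$ and satisfying $Q_nB_0\subset B_0$ for all $n$, times $t_2(R)\geq1$, and a constant $C_0$, all independent of $n$ and $K$, with the following properties. If $\|z(0)\|_X<R$, then $z(t)\in B_0$ for $t\geq t_2(R)$. If $z(0)\in B_0$, then
\begin{equation}\label{eq:tame}
\|z(t)\|_Z\leq C_0\quad\text{and}\quad\int_t^{t+1}\big(\|z_t\|_X^2+\|P\Delta u\|^2\big)\,ds\leq C_0\qquad\text{for all }t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $z(0)\in\Sigma$ and $q=a_K(z,z)$. Testing \eqref{eq:var} with $z_t$ gives
\[
\|z_t\|_X^2+\tfrac12q'\leq C(1+\|u\|_{L^\infty})\,q^{1/2}\|z_t\|_X,
\]
whence, by \eqref{eq:agmon},
\begin{equation}\label{eq:q}
\|z_t\|_X^2+q'\leq C\big(1+\|P\Delta u\|^2\big)q.
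\end{equation}
By \eqref{eq:integral} and the Gronwall lemma, $q(t)\leq Cq(s)$ for $0<s\leq t\leq s+1$. Averaging over $s\in(t-1,t)$ and using \eqref{eq:integral} again, we find a constant $r$ such that $\|z(t)\|_Z\leq r$ for $t\geq1$. Put
\[
B_0=\{z\in\Sigma\cap Z:\ \|z\|_Z\leq r\},\qquad t_2(R)=t_1(R)+1.
\]
The first property then follows from Lemma \ref{lem:trap}. The set $B_0$ is convex, closed, and bounded in $Z$, so it is compact in $X$. It is preserved by $Q_n$, which does not change $\theta$ and does not increase $\|u\|$, $\|\nabla u\|$, $\|\gamma\|$, or $\|\nabla\gamma\|$. If $z(0)\in B_0$, we may also take $s=0$ above, so $q\leq C$ on $[0,\infty)$. Integrating \eqref{eq:q} and using \eqref{eq:integral} gives \eqref{eq:tame}.
\end{proof}

\begin{remark}
In \cite[Lemma 4.6]{KL} the microrotation equation is tested with $-\Delta\gamma$, and the relation $(\nabla\dv\gamma,\Delta\gamma)=\|\nabla\dv\gamma\|^2$ is used. Under Dirichlet conditions its two sides differ by a boundary term. For example, if $\gamma=(\sin\pi x_3\sin kx_1,\,0,\,\sin2\pi x_3\cos kx_1)$ with $k=2\pi/l_1$, the difference is $2\pi^2kA$. Testing with $z_t$ avoids this point.
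\end{remark}

\section{Existence and invariance of the global attractors}\label{sec:attractor}

\subsection{Eventual regularity and uniqueness.}
Call a function \emph{tame} if it satisfies \eqref{eq:tame}. Forward translates of tame functions are tame, and a tame function which satisfies \eqref{eq:var} for all $\varphi\in Z$ is an $\infty$-solution.

Suppose that $z^n\to z$ weakly in $L^2_{loc}(X)$ and $z\in C_w(X)$. If all $z^n$ are tame, then so is $z$. If all $z^n$ take values in $B_0$, then so does $z$. Indeed, these conditions are convex and closed, hence weakly closed, and weak continuity extends them from almost every $t$ to every $t$.

\begin{lemma}\label{lem:unique}
\begin{itemize}
\item[(i)] For $z_0\in B_0$, the weak solution starting from $z_0$ is unique and tame.
\item[(ii)] Let $z$ be a weak solution with $\|z(0)\|_X<R$, and let $t\geq t_2(R)$. Then $z(t)\in B_0$, and $z(t+\cdot)$ is the weak solution starting from $z(t)$.
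\end{itemize}
\end{lemma}

\begin{proof}
Let $z$ be a weak solution, and let $z^n$ be its approximations from Definition \ref{def:weak}.

(i) Suppose that $z(0)=z_0\in B_0$. The data $z^n(0)$ need not be bounded in $Z$, so we compare $z^n$ with an $n$-solution $\tilde z^n$ starting from $Q_nz_0\in B_0$. By Lemma \ref{lem:gradient}, $\tilde z^n$ is tame, and Lemma \ref{lem:compare} gives
\[
\|z^n(t)-\tilde z^n(t)\|_X\leq e^{Ct}\|z^n(0)-Q_nz_0\|_X\to0.
\]
Thus $z$ is also the weak limit of $\tilde z^n$ in $L^2_{loc}(X)$, so it is tame. Any two weak solutions starting from $z_0$ are therefore tame $\infty$-solutions, and they coincide by Lemma \ref{lem:compare}.

(ii) For large $n$ we have $\|z^n(0)\|_X<R$, so the functions $z^n(t+\cdot)$ take values in $B_0$ and are tame. The same holds for $z(t+\cdot)$, which is thus an $\infty$-solution. By (i) and Lemma \ref{lem:compare}, it equals the weak solution starting from $z(t)$.
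\end{proof}

\begin{lemma}\label{lem:H2}
A tame $\infty$-solution $z$ is strong, and $\|z(t)\|_{H^2}\leq C$ for $t\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:var}, \eqref{eq:agmon}, and \eqref{eq:tame}, for a.e.\ $t$ and all $\varphi\in Z$,
\[
|a_K(z,\varphi)|\leq C\big(1+\|z_t\|_X+\|P\Delta u\|^{1/2}\big)\|\varphi\|_X.
\]
We apply \eqref{eq:elliptic} and absorb the term $\|P\Delta u\|^{1/2}\leq C\|z\|_{H^2}^{1/2}$ to get
\begin{equation}\label{eq:H2}
\|z\|_{H^2}\leq C(1+\|z_t\|_X)\qquad\text{for a.e. }t.
\end{equation}
Hence $z\in L^2_{loc}(Z\cap H^2)$. Together with $z_t\in L^2_{loc}(X)$ this gives $z\in C(Z)$, so $z$ is strong.

Now let $t\geq1$, $s\in(t-1,t)$, and $0<h\leq1$. Lemma \ref{lem:compare} for $z(s+h+\cdot)$ and $z(s+\cdot)$ yields
\[
\|z(t+h)-z(t)\|_X\leq C\|z(s+h)-z(s)\|_X\leq C\int_s^{s+h}\|z_t\|_X\,d\sigma.
\]
Integrating in $s$ and using \eqref{eq:tame}, we get $\|z(t+h)-z(t)\|_X\leq Ch$. Thus $\|z_t\|_X\leq C$ for a.e.\ $t\geq1$. By \eqref{eq:H2} the claimed bound holds for a.e.\ $t\geq1$, and by continuity in $X$ and weak lower semicontinuity of the norm it holds for all $t\geq1$.
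\end{proof}

\subsection{Construction of the attractor.}
By Lemma \ref{lem:unique}(i) the maps $S^K(t)$ are single-valued on $B_0$, and Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:lipschitz}
\|S^K(t)z_0-S^{K'}(t)z_0'\|_X\leq e^{Ct}\big(\|z_0-z_0'\|_X+|K-K'|\big)\qquad\text{for }z_0,z_0'\in B_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Lemmas \ref{lem:exist} and \ref{lem:unique}(ii) show that $S^K$ is a multivalued eventual semiflow and that $B_0$ is absorbing. Choose $R>\sup_{B_0}\|z\|_X$, put $\tau=t_2(R)$, and define
\[
Y^K=\bigcup_{t\geq\tau}S^K(t)B_0\subset B_0.
\]
This set is absorbing too. By Lemma \ref{lem:unique}(ii), $S^K(s)S^K(t)=S^K(s+t)$ on $B_0$ for $t\geq\tau$ and $s\geq0$. Hence $S^K$ is a semigroup of maps $Y^K\to Y^K$. Moreover, for $t\geq2\tau$,
\[
S^K(t)B_0=S^K(\tau)S^K(t-\tau)B_0\subset S^K(\tau)B_0.
\]
So $Y^K$ is the image of $[\tau,2\tau]\times B_0$ under the map $(t,z_0)\mapsto S^K(t)z_0$. This map is continuous in the norm of $X$, by \eqref{eq:lipschitz} and the continuity of each trajectory. Thus $Y^K$ is compact in $X$.

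By Lemma \ref{lem:H2}, the sets $Y^K$ are bounded in $H^2$ uniformly in $K$. Since $\|w\|_Z^2=-(\Delta w,w)$ for $w\in Z\cap H^2$, we have
\begin{equation}\label{eq:interpolation}
\|z-z'\|_Z^2\leq C\|z-z'\|_X\qquad\text{for }z\in Y^K,\ z'\in Y^{K'}.
\end{equation}
Consequently $X$ and $Z$ induce the same topology on $Y^K$. So $Y^K$ is compact in $Z$, and the maps $S^K(t)$ are continuous on it. Lemma \ref{lem:abstract} now gives the invariant attractor $\A^K\subset Y^K\subset B_0$. Weak solutions starting on it are unique and strong by Lemmas \ref{lem:unique}(i) and \ref{lem:H2}.
\end{proof}

\section{Upper semicontinuity of the attractors}\label{sec:upper}

\subsection{Dependence on the parameter $K$.}
The convergence of attractors follows from \eqref{eq:lipschitz} and invariance.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
For every $t\geq0$ we have $\A^{K'}=S^{K'}(t)\A^{K'}\subset S^{K'}(t)B_0$. Hence, by \eqref{eq:lipschitz},
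\[
\dist_X(\A^{K'},\A^K)\leq e^{Ct}|K'-K|+\dist_X(S^K(t)B_0,\A^K).
\]
Letting first $K'\to K$ and then $t\to\infty$, we obtain $\dist_X(\A^{K'},\A^K)\to0$. By \eqref{eq:interpolation} the same holds in $Z$. This is upper semicontinuity in the Hausdorff sense. Since $\A^K$ is closed in both spaces, it contains the limit of every convergent sequence $z_j\in\A^{K_j}$ with $K_j\to K$. This is upper semicontinuity in the Kuratowski sense.
\end{proof}

\subsection{The set $\A^0$ and the Newtonian attractor.}
Galerkin and weak solutions of the Newtonian problem are defined by putting $K=0$ and deleting $\gamma$ in Definitions \ref{def:galerkin} and \ref{def:weak}. Let $S^N(t)$ be the resulting multivalued maps, and let $\Pi(u,\gamma,\theta)=(u,\theta)$. The Newtonian attractor is understood as the $(\Pi X,\Pi Z)$-global attractor of $S^N$.

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Let $K=0$. For a strong solution, testing \eqref{eq:var} with $(0,\gamma,0)$ gives
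\[
\|\gamma(t)\|\leq e^{-\pi^2Lt/(\epsilon M)}\|\gamma(0)\|.
\]
Since $\A^0$ is bounded and equals $S^0(t)\A^0$ for every $t$, it follows that $\gamma=0$ on $\A^0$.

If $z$ is a Galerkin solution, then $\Pi z$ is a Newtonian one. Conversely, if $(u,\theta)$ is a Newtonian Galerkin solution, then $(u,0,\theta)$ is a Galerkin solution. By Definition \ref{def:weak}, both statements carry over to weak solutions. Therefore
\[
\Pi S^0(t)z_0\subset S^N(t)\Pi z_0\quad\text{for }z_0=(u_0,\gamma_0,\theta_0)\in X,\qquad\text{with equality if }\gamma_0=0.
\]
In particular $S^N(t)\Pi\A^0=\Pi\A^0$. For a bounded set $B\subset\Pi X$ put $\hat B=\{(u,0,\theta):(u,\theta)\in B\}$, so that $S^N(t)B=\Pi S^0(t)\hat B$. For large $t$ and all $s\geq0$ we get
\[
S^N(s+t)B\subset\Pi S^0(s)S^0(t)\hat B\subset S^N(s)S^N(t)B,
\]
so $S^N$ is a multivalued eventual semiflow. Moreover,
\[
\dist_{\Pi Z}(S^N(t)B,\Pi\A^0)\leq\dist_Z(S^0(t)\hat B,\A^0)\to0.
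\]
Thus $\Pi\A^0$ is compact, invariant, and attracting. As in Lemma \ref{lem:abstract}, invariance implies that it lies in every closed attracting set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.

\bibitem{BV} A.V. Babin and M.I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.

\bibitem{CL} D. Chamorro and D. Llerena, \emph{Partial suitable solutions for the micropolar equations and regularity properties}, arXiv:2302.02675 (2023).

\bibitem{CF} P. Constantin and C. Foias, \emph{Navier--Stokes Equations}, University of Chicago Press, 1988.

\bibitem{Er} A.C. Eringen, \emph{Theory of micropolar fluids}, J. Math. Mech. \textbf{16} (1966), 1--18.

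\bibitem{FGT} C. Foias, C. Guillop\'e, and R. Temam, \emph{New a priori estimates for Navier--Stokes equations in dimension 3}, Comm. Partial Differential Equations \textbf{6} (1981), 329--359.

\bibitem{FMT} C. Foias, O. Manley, and R. Temam, \emph{Attractors for the B\'enard problem: existence and physical bounds on their fractal dimension}, Nonlinear Anal. \textbf{11} (1987), 939--967.

\bibitem{HLR} J.K. Hale, X.-B. Lin, and G. Raugel, \emph{Upper semicontinuity of attractors for approximations of semigroups and partial differential equations}, Math. Comp. \textbf{50} (1988), 89--123.

\bibitem{He} J.G. Heywood, \emph{The Navier--Stokes equations: on the existence, regularity and decay of solutions}, Indiana Univ. Math. J. \textbf{29} (1980), 639--681.

\bibitem{KLL} P. Kalita, J.A. Langa, and G. \L ukaszewicz, \emph{Micropolar meets Newtonian. The Rayleigh--B\'enard problem}, Physica D \textbf{392} (2019), 57--80.

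\bibitem{KL} P. Kalita and G. \L ukaszewicz, \emph{Micropolar meets Newtonian in 3D. The Rayleigh--B\'enard problem for large Prandtl numbers}, arXiv:1902.07765 (2019). All references are to the arXiv version.

\bibitem{Lu} G. \L ukaszewicz, \emph{Micropolar Fluids. Theory and Applications}, Birkh\"auser, 1999.

\bibitem{MV} V.S. Melnik and J. Valero, \emph{On attractors of multivalued semiflows and differential inclusions}, Set-Valued Anal. \textbf{6} (1998), 83--111.

\bibitem{Qi} Z. Qian, \emph{An estimate for the vorticity of the Navier--Stokes equation}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 89--92.

\bibitem{Ta} A. Tarasi\'nska, \emph{Global attractor for heat convection problem in a micropolar fluid}, Math. Methods Appl. Sci. \textbf{29} (2006), 1215--1236.

\bibitem{Te77} R. Temam, \emph{Navier--Stokes Equations. Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{Te97} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

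\bibitem{Wa05} X. Wang, \emph{A note on long time behavior of solutions to the Boussinesq system at large Prandtl number}, Contemp. Math. \textbf{371} (2005), 315--323.

\bibitem{Wa07} X. Wang, \emph{Asymptotic behavior of the global attractors to the Boussinesq system for Rayleigh--B\'enard convection at large Prandtl number}, Comm. Pure Appl. Math. \textbf{60} (2007), 1293--1318.

\end{thebibliography}

\end{document}
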